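\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\findim}{\operatorname{findim}}
\newcommand{\Db}{\mathscr{D}^b}
\newcommand{\Dsg}{\mathscr{D}_{\rm sg}}
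\newcommand{\md}{\text{-}{\rm mod}}
\newcommand{\prj}{\text{-}{\rm proj}}
\newcommand{\op}{^{\rm op}}

\begin{document}

\begin{center}
{\Large\bf Bounded $t$-structures on perfect complexes\\[2pt] over singular noetherian rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 18G80, 16P40; Secondary 16E35, 16E10, 16S35.}
\footnotetext{Keywords: Bounded $t$-structure; regular ring; simple noetherian domain; singularity category.}}

\begin{abstract}
By a theorem of Neeman, the perfect complexes on a finite-dimensional noetherian scheme admit a bounded $t$-structure only if the scheme is regular. Biswas, Chen, Manali Rahul, Parker and Zheng asked whether the same is true for left coherent rings. We show that it fails even for two-sided noetherian rings. Over any field, we construct a simple noetherian domain of Krull dimension one which is neither left nor right regular, and whose perfect complexes carry a bounded $t$-structure with noetherian heart. The same construction gives a noetherian domain which is right regular but not left regular. By lifting $t$-structures, we also obtain an obstruction that is valid for every ring: if the perfect complexes have a bounded $t$-structure, then all totally reflexive modules are projective.
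\end{abstract}

\section{Introduction}

A bounded $t$-structure \cite{BBD} describes each object of a triangulated category as a finite extension of shifted objects of an abelian category. It is also the first ingredient of a stability condition \cite{B07}. For categories of perfect complexes, its existence is closely tied to regularity. Antieau, Gepner and Heller \cite{AGH19} conjectured that the perfect complexes on a finite-dimensional noetherian scheme have a bounded $t$-structure only when the scheme is regular. Smith \cite{S22} proved this for affine schemes, and Neeman \cite{N24} proved it in general. Biswas, Chen, Manali Rahul, Parker and Zheng \cite{BCRPZ24} extended the result to triangulated categories satisfying a finitistic dimension condition. Recently, Chen, Chen and Zhang \cite{CCZ26} obtained a counterpart for strongly bounded objects under a condition of the same kind.

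In this paper, we show that the noncommutative form of the conjecture is false for noetherian rings. Modules are left modules unless stated otherwise, and \emph{noetherian} means left and right noetherian. For a ring $R$, let $R\prj$ and $R\md$ be the categories of finitely generated projective and of finitely presented modules. We use the following categories.

\smallskip
$\bullet$ \emph{Perfect complexes}: $\per(R):=\mathscr{K}^b(R\prj)$.

$\bullet$ \emph{Bounded pseudo-coherent complexes}: $\mathscr{K}^{-,b}(R\prj)$. For a left coherent ring, this is $\Db(R\md)$.

$\bullet$ \emph{The singularity category}: $\Dsg(R):=\mathscr{K}^{-,b}(R\prj)/\per(R)$.

\smallskip
A left coherent ring $R$ is \emph{left regular} if every module in $R\md$ has finite projective dimension, that is, if $\Dsg(R)=0$. In this case the standard $t$-structure is a bounded $t$-structure on $\per(R)$. The converse is known when the little finitistic dimension of the opposite ring is finite.

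\begin{thm}[{\cite[Corollary 1.9(1)]{BCRPZ24}}]\label{known}
Let $R$ be a left coherent ring with $\findim(R\op)<\infty$. If $\per(R)$ has a bounded $t$-structure, then $R$ is left regular.
\end{thm}

The hypothesis is a real restriction, even for finite-dimensional algebras (see \cite{O26}). The authors of \cite{BCRPZ24} asked whether it can be removed.

\begin{ques}[{\cite[Question 2]{BCRPZ24}}]\label{question}
Let $R$ be a left coherent ring such that $\per(R)$ has a bounded $t$-structure. Must $R$ be left regular?
\end{ques}

This is the ring case of \cite[Question 1]{BCRPZ24}, which asks whether the singularity category vanishes for every triangulated category with a classical generator and a bounded $t$-structure.

Our first result uses the method of \cite[Lemma 3.4]{CCZ26}, which goes back to \cite{N24} and \cite[Theorem 1.6]{BCRPZ24}. One approximates a bounded object by objects of the smaller category, truncates the approximations, and observes that the truncations stabilize. This lifts the $t$-structure to the larger category. The finitistic dimension enters only afterwards, to show that the lifted $t$-structure is bounded. The following theorem describes what the lifting gives without that step.

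\begin{thm}\label{obstruction}
Let $R$ be any ring such that $\per(R)$ has a bounded $t$-structure.

$(1)$ Let $M\in\mathscr{K}^{-,b}(R\prj)$ satisfy $\Hom(M,R[m])=0$ for $m\gg0$. Then there is a triangle $N\to M\to Y\to N[1]$ with $Y\in\per(R)$ and $\Hom(N,R[m])=0$ for all $m\in\Z$.

$(2)$ Every totally reflexive $R$-module is projective.
\end{thm}

Now consider a ring whose singularity category is generated by modules $S$ with $\Ext^m_R(S,R)=0$ for all $m\geq0$. If such modules form a Serre subcategory, then the standard $t$-structure of $\Db(R\md)$ descends to $\per(R)$ (Proposition~\ref{descent}). Our main theorem shows that this happens for noetherian rings.

\begin{thm}\label{main}
Let $k$ be a field. For every subset $J\subseteq\Z$ there is a $k$-algebra $R_J$ which is a simple noetherian domain of Krull dimension one and has the following properties.

$(1)$ The ring $R_J$ is left regular if and only if $J$ contains no interval $[n,\infty)$. It is right regular if and only if $J$ contains no interval $(-\infty,n]$.

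$(2)$ The category $\per(R_J)$ has a bounded $t$-structure if and only if $J\neq\Z$.

$(3)$ Suppose that $J\neq\Z$ and that $R_J$ is not left regular. Then there is a simple module $S$ such that $\Ext^m_{R_J}(S,R_J)=0$ for all $m\geq0$, the ring $F:=\End_{R_J}(S)$ is a field, and there are triangle equivalences
\[
\per(R_J)\simeq\Db\big((R_J\md)/\add S\big)\qquad\text{and}\qquad \Dsg(R_J)\simeq\Db(F\md).
\]
\end{thm}

Taking $J=\Z\setminus\{0\}$ and $J=\Z_{\geq0}$, respectively, gives the following.

\begin{cor}\label{answer}
$(1)$ Over every field there is a simple noetherian domain $R$ of Krull dimension one which is neither left nor right regular, and for which $\per(R)$ has a bounded $t$-structure with noetherian heart. In particular, Question {\rm\ref{question}} has a negative answer for noetherian rings.

$(2)$ Over every field there is a simple noetherian domain of Krull dimension one which is right regular but not left regular.
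\end{cor}

Part (2) contrasts with Auslander's theorem \cite{A55} that the left and right global dimensions of a noetherian ring agree. We know of no earlier noetherian ring with this property. The closest result that we know is due to Shaul \cite{Sh26}, who showed that finiteness of the self-injective dimension is not left-right symmetric for noetherian rings.

The homological pattern behind our rings is that of the quiver $0\to1\to2\to\cdots$ with radical square zero. There the simple modules have infinite projective resolutions on one side and finite ones on the other. The difficulty is to realize this pattern in a noetherian ring. We start from infinitely many valuations, at almost all of which any given element is a unit, as in Hochster's examples \cite{H73}. We form an order in a crossed product, in the spirit of the hereditary rings of Stafford and Warfield \cite{SW85}. We then identify simple modules in pairs, as for nodal algebras \cite{BD04}. No results from these three papers are used in the proofs. The algebras $R_J$ are not finitely generated over $k$, and we do not address the finitely generated case.

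\emph{Structure of the paper:} Section \ref{s2} collects standard facts and introduces the division ring in which we work. In Section \ref{s3}, we prove Theorem \ref{obstruction} and the descent criterion. In Section \ref{s4}, we construct the rings $R_J$ and classify their simple modules. In Section \ref{s5}, we compute the homological invariants of these modules and prove Theorem \ref{main}.

\section{Preliminaries}\label{s2}

Complexes are indexed cohomologically, and ``almost all'' means ``all but finitely many''.

\subsection{$t$-structures, quotients and totally reflexive modules}

Let $(\U^{\leq0},\U^{\geq1})$ be a $t$-structure on a triangulated category $\U$ in the sense of \cite{BBD}. Put $\U^{\leq n}:=\U^{\leq0}[-n]$ and $\U^{\geq n}:=\U^{\geq1}[1-n]$. The subcategory $\U^{\geq n}$ is closed under extensions, direct summands and $[-1]$. For $C\in\U$, the truncation $C\to C^{\geq n}$ induces a bijection $\Hom(C^{\geq n},Z)\to\Hom(C,Z)$ for each $Z\in\U^{\geq n}$. The $t$-structure is \emph{bounded} if each object lies in $\U^{\geq-n}\cap\U^{\leq n}$ for some $n$.

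For subcategories $\mathcal{X}$ and $\mathcal{Y}$, we write $\mathcal{X}*\mathcal{Y}$ for the class of objects $Z$ that occur in a triangle $X\to Z\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.

\begin{lem}\label{sod}
Let $\mathcal{N}$ and $\mathcal{P}$ be strictly full triangulated subcategories of $\mathcal{T}$ with $\Hom(\mathcal{N},\mathcal{P})=0$. Suppose that together they generate $\mathcal{T}$ as a triangulated category. Then $\mathcal{T}=\mathcal{N}*\mathcal{P}$, and the functors $\mathcal{P}\to\mathcal{T}/\mathcal{N}$ and $\mathcal{N}\to\mathcal{T}/\mathcal{P}$ are equivalences.
\end{lem}
\begin{proof}
The triangles defining $\mathcal{P}*\mathcal{N}$ split, so $\mathcal{P}*\mathcal{N}\subseteq\mathcal{N}*\mathcal{P}$. Hence $\mathcal{N}*\mathcal{P}$ is closed under extensions and shifts, and equals $\mathcal{T}$. Both functors are therefore dense. They are fully faithful because $\Hom(\mathcal{N},\mathcal{P})=0$.
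\end{proof}

\begin{lem}[{\cite[Theorem 3.2]{M91}}]\label{miyachi}
Let $\mathcal{S}$ be a Serre subcategory of an abelian category $\mathcal{A}$, and let $\Db_{\mathcal{S}}(\mathcal{A})\subseteq\Db(\mathcal{A})$ consist of the complexes with cohomology in $\mathcal{S}$. Then $\Db(\mathcal{A})/\Db_{\mathcal{S}}(\mathcal{A})\simeq\Db(\mathcal{A}/\mathcal{S})$.
\end{lem}

Write $(-)^*:=\Hom_R(-,R)$. A module is \emph{totally reflexive} if it is the cokernel of a differential in an acyclic complex $T$ of finitely generated projective modules for which $T^*$ is also acyclic. If $M$ is totally reflexive, then so is $M^*$, we have $M\simeq M^{**}$, and $\Ext_R^m(M,R)=0$ for $m>0$. In particular, a totally reflexive module of finite projective dimension is projective. If $R$ is noetherian of self-injective dimension at most $n$ on both sides, then the $n$-th syzygies of finitely generated modules are totally reflexive (see \cite{Bu21}).

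\subsection{A division ring with many valuations}\label{division}

Fix a field $k$. Let $G:=\Z[1/2]/\Z$ and $X:=\Z\times G$. The group $G$ acts on $X$ by $g(i,h):=(i,g+h)$, with orbits $X_i:=\{i\}\times G$. Let
\[
K:=k(t,\ z_x\mid x\in X)
\]
be a rational function field. The group $G$ acts on $K$, fixing $k(t)$, by $g(z_x):=z_{gx}$. For $g,h\in G$, let $e(g,h)\in\{0,1\}$ be the integer part of the sum of their representatives in $[0,1)$. This is a symmetric $2$-cocycle. We form the crossed product
\[
D:=\bigoplus_{g\in G}Ku_g,\qquad (fu_g)(f'u_h):=f\,g(f')\,t^{e(g,h)}u_{g+h}.
\]
Here $u_0=1$. The elements of $Ku_g$ are called \emph{homogeneous of degree $g$}.

\begin{lem}
The ring $D$ is a division ring.
\end{lem}
\begin{proof}
For $m\geq1$, let $G_m\subseteq G$ be the subgroup of order $2^m$, and put $D_m:=\bigoplus_{g\in G_m}Ku_g$. Then $D$ is the ascending union of the subrings $D_m$. Let $K_0:=k(z_x\mid x\in X)$ and $u:=u_{1/2^m}$. Since $u^{2^m}=t$, the subring
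\[
B:=\bigoplus_{g\in G_m}K_0[t]u_g=\bigoplus_{r\geq0}K_0u^r
\]
is a skew polynomial ring, and hence a domain. Let $d\in D_m$, and let $q\in K_0[t]$ be a common denominator of its coefficients. Then $\prod_{g\in G_m}g(q)$ is a central unit of $D_m$ which multiplies $d$ into $B$. So $D_m$ is a domain. It has finite left dimension over $K$, so it is a division ring.
\end{proof}

For $x\in X$, let $v_x$ be the $z_x$-adic valuation of $K$, with valuation ring $O_x$. Let $K_x\subseteq O_x$ be the subfield generated by $k(t)$ and the $z_y$ with $y\neq x$. Setting $z_x=0$ defines the residue map $\rho_x\colon O_x\to K_x$. We have $v_{gx}(g(f))=v_x(f)$. We shall often use \emph{weak approximation}: given finitely many inequivalent discrete valuations of a field and one element for each of them, there is a single element which approximates each given element to any prescribed order.

For $x=(i,h)$, put $x^+:=(i+1,h)$. Let $\tau_x$ be the automorphism of $K$ which exchanges $z_x$ and $z_{x^+}$ and fixes $k$ and all other variables. It maps $K_x$ onto $K_{x^+}$.

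\begin{defn}
An element $f\in K$ \emph{matches on} $\{x,x^+\}$ if $f\in O_x\cap O_{x^+}$ and $\tau_x\rho_x(f)=\rho_{x^+}(f)$.
\end{defn}

The elements that match on $\{x,x^+\}$ form a local ring, with maximal ideal $z_xO_x\cap z_{x^+}O_{x^+}$. This ring contains every element which involves neither $z_x$ nor $z_{x^+}$. Since $g\tau_xg^{-1}=\tau_{gx}$, an element $f$ matches on $\{x,x^+\}$ if and only if $g(f)$ matches on $\{gx,gx^+\}$.

\section{Lifting and descent of bounded $t$-structures}\label{s3}

Let $R$ be a ring, and let $(\U^{\leq0},\U^{\geq1})$ be a bounded $t$-structure on $\per(R)$. Choose $c\geq0$ with $R\in\U^{\geq-c}\cap\U^{\leq c}$. We have two comparisons with the standard degrees.

\smallskip
(a) A bounded complex over $R\prj$ concentrated in degrees $\geq n$ lies in $\U^{\geq n-c}$.

(b) If $Z\in\U^{\geq n}$, then $H^i(Z)=\Hom(R[-i],Z)=0$ for $i<n-c$.

\smallskip
The first lemma is the lifting step of \cite{BCRPZ24,CCZ26}, in the form that we need.

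\begin{lem}\label{lift}
Let $M\in\mathscr{K}^{-,b}(R\prj)$ and $n\in\Z$. There is a morphism $\eta_n\colon M\to Y_n$ with $Y_n\in\U^{\geq n}$ which induces a bijection $\Hom(Y_n,Z)\to\Hom(M,Z)$ for every $Z\in\U^{\geq n}$.
\end{lem}
\begin{proof}
Choose $r<n-c$. Brutal truncation gives a triangle $C\to M\to M'\to C[1]$, where $C$ is perfect and $M'$ is concentrated in degrees $<r$. By (b), we have $\Hom(M',Z)=0=\Hom(M'[-1],Z)$ for $Z\in\U^{\geq n}$. So $\Hom(M,Z)\to\Hom(C,Z)$ is bijective for all such $Z$. Put $Y_n:=C^{\geq n}$, and let $\eta_n$ be the extension of $C\to C^{\geq n}$ to $M$.
\end{proof}

The next lemma takes the place of the finitistic dimension hypothesis. It concerns one object at a time.

\begin{lem}\label{factor}
Let $M\in\mathscr{K}^{-,b}(R\prj)$ satisfy $\Hom(M,R[m])=0$ for $m>b$. Then every morphism $f$ from $M$ to a perfect complex $Y$ factors through a bounded complex over $R\prj$ concentrated in degrees $\geq-b$.
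\end{lem}
\begin{proof}
The functor $(-)^*$ is a duality between the homotopy categories of all complexes of finitely generated projective left and right modules. We have $H^m(M^*)=0$ for $m>b$. So there is a quasi-isomorphism $Q\to M^*$, where $Q$ is a complex of free right modules concentrated in degrees $\leq b$. Since $Y^*$ is a bounded complex of projective modules, $f^*\colon Y^*\to M^*$ factors through $Q$ up to homotopy. The image of $Y^*$ in $Q$ lies in a subcomplex $Q_0$ spanned by finitely many basis elements. Dualizing $Y^*\to Q_0\to M^*$ shows that $f$ factors through $Q_0^*$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{obstruction}.}
(1) Choose $b$ as in Lemma \ref{factor}, put $n_0:=-b-c$, and let $n\leq n_0$. By Lemma \ref{factor} and (a), we can write $\eta_n=\beta\alpha$ with $\alpha\colon M\to Z$ and $Z\in\U^{\geq n_0}\subseteq\U^{\geq n}$. By Lemma \ref{lift}, we have $\alpha=\gamma\eta_n$ for some $\gamma\colon Y_n\to Z$. Then $\beta\gamma\eta_n=\eta_n$, and so $\beta\gamma$ is the identity. Thus $Y_n$ is a direct summand of $Z$, and lies in $\U^{\geq n_0}$.

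It follows that $\eta_n$ and $\eta_{n_0}$ have the same universal property, and hence are isomorphic. Put $Y:=Y_{n_0}$. Then $\Hom(Y,Z)\to\Hom(M,Z)$ is bijective for all $Z$ in $\bigcup_n\U^{\geq n}=\per(R)$. Complete $\eta_{n_0}$ to a triangle $N\to M\to Y\to N[1]$. Then $\Hom(N,Z)=0$ for all perfect $Z$.

(2) Let $M$ be totally reflexive, and apply (1) to a resolution of $M$ by finitely generated projective modules. Then $Y^*$ is quasi-isomorphic to the module $M^*$. So $M^*$ is totally reflexive of finite projective dimension. It is therefore projective, and so is $M\simeq M^{**}$.\hfill$\square$

\medskip
We now go in the opposite direction.

\begin{prop}\label{descent}
Let $R$ be a left noetherian ring, and let $\mathcal{S}$ be a Serre subcategory of $R\md$. Suppose that

$(1)$ $\Ext_R^m(S,R)=0$ for all $S\in\mathcal{S}$ and $m\geq0$, and

$(2)$ $\mathcal{S}$ and $\per(R)$ generate $\Db(R\md)$ as a triangulated category.

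\noindent Then $\per(R)\simeq\Db((R\md)/\mathcal{S})$ and $\Dsg(R)\simeq\Db_{\mathcal{S}}(R\md)$. In particular, $\per(R)$ has a bounded $t$-structure with noetherian heart.
\end{prop}
\begin{proof}
By (1), there are no nonzero morphisms from $\Db_{\mathcal{S}}(R\md)$ to $\per(R)$. The two equivalences follow from Lemmas \ref{sod} and \ref{miyachi}. A Serre quotient of a noetherian abelian category is noetherian, so the standard $t$-structure of $\Db((R\md)/\mathcal{S})$ has the required property.
\end{proof}

\section{A family of simple noetherian domains}\label{s4}

We keep the notation of Section \ref{division}.

\subsection{The construction}

\begin{defn}
A \emph{colouring} is a map $\ell\colon G\to\Z$ such that every fibre of $\ell$ is infinite and, for each $g\in G$, we have $\ell(g+h)=\ell(h)$ for almost all $h\in G$.
\end{defn}

Colourings exist. Indeed, choose $\lambda\colon\Z_{\geq0}\to\Z$ taking every value infinitely often, and put $\ell(h):=\lambda(m)$ when $h$ has order $2^m$. If the order of $h$ exceeds that of $g$, then $g+h$ and $h$ have the same order.

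Fix a colouring $\ell$ and a subset $J\subseteq\Z$. The \emph{weight} of a point of $X$ is
\[
w(i,h):=\begin{cases}-1&\text{if }\ell(h)=i,\\ \phantom{-}1&\text{if }\ell(h)=i-1,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
On each orbit $X_i$, each of the three values is taken infinitely often.

We partition $X$ into subsets called \emph{places}. The \emph{double places} are the sets $\{x,x^+\}$ with $x=(j,h)$ and $j=\ell(h)\in J$. Here $w(x)=-1$ and $w(x^+)=1$. Every other point forms a \emph{single place}. A place meets each orbit in at most one point. For a double place $p=\{x,x^+\}$ and $g\in G$, we have
\begin{equation}\label{gp}
gp\text{ is a place}\iff w(gx)=-1\iff w(gx^+)=1.
\end{equation}

For $x\in X$ and $n\in\Z$, define
\[
\nu_x\Big(\sum_g f_gu_g\Big):=\min_g\big(3v_{gx}(f_g)+w(gx)\big),\qquad L_x(n):=\{d\in D\mid\nu_x(d)\geq n\}.
\]
Let $d\neq0$ be homogeneous of degree $g$, and let $d'\in D$ be arbitrary. The multiplication rule of $D$ gives
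\begin{equation}\label{mult}
\nu_x(d'd)=\big(\nu_{gx}(d')-w(gx)\big)+\nu_x(d).
\end{equation}
In particular, $\nu_x(d's)=\nu_x(d')+3v_x(s)$ for $s\in K$, and
\begin{equation}\label{shift}
L_{gx}(n)u_g=L_x(n),\qquad L_x(n)z_x=L_x(n+3).
\end{equation}
Weak approximation, applied to each homogeneous component, gives
\begin{equation}\label{indep}
L_x(m)+L_y(n)=D\qquad\text{for }x\neq y\text{ and all }m,n.
\end{equation}

\begin{defn}
For a single place $p=\{x\}$, put $P_p:=L_x(w(x))$. For a double place $p=\{x,x^+\}$, put
\[
P_p:=\Big\{\sum_g f_gu_g\in L_x(-1)\cap L_{x^+}(1)\ \Big|\ f_g\text{ matches on }gp\text{ whenever }gp\text{ is a place}\Big\}.
\]
Finally, let
\[
R=R(\ell,J):=\bigcap_pP_p,\qquad A:=R\cap K.
\]
\end{defn}

The sets $L_x(n)$, $P_p$ and $R$ are $k$-subspaces of $D$ which contain the homogeneous components of their elements. Put $O_p:=P_p\cap K$. This local ring is $O_x$ if $p=\{x\}$, and it is the ring of elements matching on $p$ if $p$ is double. We have $A=\bigcap_pO_p$ and $P_pO_p\subseteq P_p$.

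For a double place $p=\{x,x^+\}$, we claim that
\begin{equation}\label{kernel}
P_p\cap L_x(0)=P_p\cap L_{x^+}(2)=L_x(0)\cap L_{x^+}(2).
\end{equation}
It suffices to consider an element $d=fu_g$ of $L_x(-1)\cap L_{x^+}(1)$. Suppose that $gp$ is not a place. By \eqref{gp}, $\nu_x(d)\not\equiv-1$ and $\nu_{x^+}(d)\not\equiv1$ modulo $3$, so $d$ lies in all three sets. Suppose that $gp$ is a place. Then $d\in L_x(0)$ means $\rho_{gx}(f)=0$, and $d\in L_{x^+}(2)$ means $\rho_{gx^+}(f)=0$. The claim follows from the definition of matching. In particular, $\bigcap_{x\in p}L_x(2)\subseteq P_p$ for every place $p$.

\begin{lem}\label{ring}
$(1)$ The set $R$ is a $k$-subalgebra of $D$, and all $L_x(n)$ and $P_p$ are left $R$-modules.

$(2)$ Each element of $D$ lies in $P_p$ for almost all places $p$.
\end{lem}
\begin{proof}
(1) We have $R\subseteq L_y(w(y))$ for every $y\in X$. So $RL_x(n)\subseteq L_x(n)$ by \eqref{mult}. Let $p=\{x,x^+\}$ be a double place, and let $r=f'u_{g'}\in R$ and $d=fu_g\in P_p$. If $gp$ is not a place, then $d$ lies in $L_x(0)\cap L_{x^+}(2)$. So does $rd$, and $rd\in P_p$ by \eqref{kernel}. If $gp$ is a place but $g'gp$ is not, there is no matching condition on $rd$. If both are places, then $f'$ matches on $g'gp$ because $r\in P_{gp}$, and $g'(f)$ matches on $g'gp$ because $d\in P_p$. Hence so does the coefficient $f'g'(f)t^{e(g',g)}$ of $rd$. Thus $RP_p\subseteq P_p$ for all $p$. Since $k\subseteq R$, the assertion follows.

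(2) We may assume that the element is $d=fu_g$. If $x=(i,h)$ and $w(gx)\neq w(x)$, then $\ell(g+h)\neq\ell(h)$, and $i$ is one of $\ell(h)$, $\ell(h)+1$, $\ell(g+h)$, $\ell(g+h)+1$. So there are only finitely many such $x$. There are also only finitely many $x$ such that $z_{gx}$ occurs in $f$. If $p$ contains no point of either kind, then $d\in P_p$.
\end{proof}

\begin{lem}\label{approx}
Let $p$ be a place and $a$ a positive integer.

$(1)$ For each finite set $\Sigma\subseteq X\setminus p$, there is $s\in A$ with $v_x(s-1)\geq a$ for $x\in p$ and $v_y(s)\geq a$ for $y\in\Sigma$.

$(2)$ For each $d\in D$, there is $s\in A\cap O_p^\times$ such that $ds\in P_q$ for all places $q\neq p$, and $\nu_x(d-ds)\geq a$ for $x\in p$.

$(3)$ For each $y\in p$, we have $L_y(w(y))\subseteq R+L_y(a)$.
\end{lem}
\begin{proof}
(1) We may enlarge $\Sigma$ to a finite union of places. Choose $s$ by weak approximation in the subfield $k(z_x\mid x\in p\cup\Sigma)$. On a place contained in $p\cup\Sigma$, the residues of $s$ are all $1$ or all $0$. The variables belonging to the other places do not occur in $s$. So $s\in O_q$ for every place $q$.

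(2) Let $\Sigma$ be the union of the places $q\neq p$ with $d\notin P_q$. It is finite by Lemma \ref{ring}(2). Apply (1) with a sufficiently large exponent. Then $ds\in\bigcap_{y\in q}L_y(2)\subseteq P_q$ for $q\subseteq\Sigma$. For the remaining $q\neq p$, we have $ds\in P_qO_q\subseteq P_q$. Finally, $\nu_x(d-ds)=\nu_x(d)+3v_x(1-s)$ is large for $x\in p$.

(3) If $d\in P_p$ and $s$ is as in (2), then $ds\in R$. So $P_p\subseteq R+L_y(a)$, which settles the case of a single place. Let $p=\{y,y'\}$ be double, and let $fu_g\in L_y(w(y))$. By weak approximation, choose $f_1\in K$ very close to $f$ for $v_{gy}$, subject to the following condition at $gy'$. If $gp$ is a place, then $f\in O_{gy}$, and we prescribe the residue of $f_1$ at $gy'$ so that $f_1$ matches on $gp$. Otherwise we require $v_{gy'}(f_1)\geq1$. In both cases, $f_1u_g\in P_p$ and $(f-f_1)u_g\in L_y(a)$.
\end{proof}

\begin{cor}\label{flat}
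$(1)$ For each $d\in D$, there is a nonzero $s\in A$ with $ds\in R$.

$(2)$ The left $R$-modules $D$ and $P_p$ are flat.

$(3)$ The natural map $D/R\to\bigoplus_pD/P_p$ is an isomorphism.
\end{cor}
\begin{proof}
If $d\in P_p$, then Lemma \ref{approx}(2) gives $s\in A\cap O_p^\times$ with $ds\in R$. This proves (1). It also shows that $P_p$ is the union of the free modules $Rs^{-1}$ with $s\in A\cap O_p^\times$. This union is directed because $A$ is commutative. Likewise, $D$ is the directed union of the $Rs^{-1}$ with $0\neq s\in A$. This proves (2).

The map in (3) is well defined by Lemma \ref{ring}(2), and it is injective by the definition of $R$. Given $d$ and $p$, choose $s$ as in Lemma \ref{approx}(2) with $a=2$. The image of $ds$ is the class of $d$ at $p$, and zero at all other places. So the map is surjective.
\end{proof}

The class of rings $R(\ell,J)$ is closed under passing to the opposite ring.

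\begin{lem}\label{opposite}
Put $\ell'(h):=-\ell(-h)$. Then $\ell'$ is a colouring, and $R(\ell,J)\op\simeq R(\ell',-J)$.
\end{lem}
\begin{proof}
The first assertion is clear. For $x=(i,h)$, put $x^\dagger:=(1-i,-h)$. Then $(gx)^\dagger=(-g)x^\dagger$. The weight function $w'$ of $\ell'$ satisfies $w'(x^\dagger)=-w(x)$, and the involution $\dagger$ maps the places for $(\ell,J)$ onto those for $(\ell',-J)$.

Let $\varphi$ be the $k(t)$-automorphism of $K$ with $\varphi(z_x)=z_{x^\dagger}$. We have $\varphi\circ g=(-g)\circ\varphi$, and the $u_g$ commute with each other. Hence
\[
\Phi(fu_g):=u_g\varphi(f)=g(\varphi(f))u_g
\]
defines an anti-automorphism of $D$. By definition, $fu_g$ lies in $R(\ell,J)$ if and only if

\smallskip
(i) $3v_{gx}(f)\geq w(x)-w(gx)$ for all $x\in X$, and

(ii) $f$ matches on $gp$ whenever $p$ and $gp$ are double places.

\smallskip
\noindent Put $y:=(gx)^\dagger$. Then $gy=x^\dagger$, so that $v_{gy}(g(\varphi(f)))=v_{gx}(f)$ and $w'(y)-w'(gy)=w(x)-w(gx)$. Similarly, put $q:=(gp)^\dagger$. Then $gq=p^\dagger$, and $g(\varphi(f))$ matches on $gq$ if and only if $f$ matches on $gp$. So (i) and (ii) are equivalent to the corresponding conditions for $\Phi(fu_g)$ to lie in $R(\ell',-J)$.
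\end{proof}

\subsection{The simple modules}

\begin{prop}\label{uniserial}
The left $R$-submodules of $D$ containing $L_x(n)$ are $D$ and the modules $L_x(m)$ with $m\leq n$. These are pairwise distinct.
\end{prop}
\begin{proof}
They are distinct because $w$ takes all three values on the orbit of $x$, so that $\nu_x$ takes every integer value.

Let $L\supseteq L_x(n)$ be a submodule, and let $d=\sum_hf_hu_h\in L$. Fix $g$. The points $hx$ lie in distinct places. By Lemma \ref{approx}(1), there is $s\in A$ which is very close to $1$ at $gx$ and very close to $0$ at each $hx$ with $h\neq g$ and $f_h\neq0$. Then $sd-f_gu_g\in L_x(n)$. So $L$ contains the homogeneous components of its elements.

Now let $0\neq d\in L$ be homogeneous of degree $g$, and let $d'\in D$ satisfy $\nu_x(d')\geq\nu_x(d)$. By \eqref{mult}, we have $d'd^{-1}\in L_{gx}(w(gx))$. By Lemma \ref{approx}(3), there is $r\in R$ such that $\nu_{gx}(d'd^{-1}-r)$ is as large as we wish. Using \eqref{mult} again, we can arrange that $d'-rd\in L_x(n)$. Hence $d'\in L$. Thus $L\supseteq L_x(m)$ for every value $m$ of $\nu_x$ on $L\setminus\{0\}$, and the assertion follows.
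\end{proof}

For $i,n\in\Z$, put
\[
L_i(n):=L_{(i,0)}(n),\qquad E_i(n):=D/L_i(n),\qquad S_i(n):=L_i(n)/L_i(n+1).
\]
By \eqref{shift}, these modules depend up to isomorphism only on $i$ and on $n$ modulo $3$. Moreover, the point $(i,0)$ may be replaced by any point of $X_i$. By Proposition \ref{uniserial}, $S_i(n)$ is simple and $E_i(n)$ is uniserial. The composition factors of $E_i(n)$, starting from the socle, are $S_i(n-1),S_i(n-2),\dots$.

\begin{lem}\label{simples}
$(1)$ For $j\in J$, we have $S_j(-1)\simeq S_{j+1}(1)$. There are no other isomorphisms between distinct members of the family $\{S_i(\varepsilon)\mid i\in\Z,\ \varepsilon\in\{-1,0,1\}\}$.

$(2)$ Right multiplication by the field $K_{(i,0)}$ preserves every $L_i(m)$, and identifies $K_{(i,0)}$ with $\End_R(S_i(n))$.

$(3)$ No nonzero element of $A$ annihilates $S_i(n)$.
\end{lem}
\begin{proof}
As an $A$-module, $S_i(n)$ is the direct sum of its homogeneous components. There is one nonzero component for each $x\in X_i$ with $w(x)\equiv n$ modulo $3$. It is one-dimensional over $K_x$, and $A$ acts on it through $\rho_x$. There are infinitely many such $x$, while a nonzero $s\in A$ satisfies $v_x(s)=0$ for almost all $x$. This proves (3).

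For a place $p$, let $\mathfrak{m}_p$ be the ideal of elements of $A$ that are non-units in $O_p$. By Lemma \ref{approx}(1), for each $y\notin p$ there is $s\in\mathfrak{m}_p$ with $\rho_y(s)=1$. So the subspace of $S_i(n)$ annihilated by $\mathfrak{m}_p$ is the component at $x$ if $p$ contains one of the points $x$ above, and is zero otherwise. Hence $S_i(\varepsilon)\simeq S_{i'}(\varepsilon')$ implies that some place contains both a point of $X_i$ of weight $\varepsilon$ and a point of $X_{i'}$ of weight $\varepsilon'$. This proves the second assertion of (1).

For $j\in J$, choose a double place $p=\{x,x^+\}$ with $x\in X_j$. By Lemma \ref{approx}(3), $P_p$ maps onto both $L_x(-1)/L_x(0)$ and $L_{x^+}(1)/L_{x^+}(2)$. The two kernels agree by \eqref{kernel}. This proves (1).

The first assertion of (2) follows from \eqref{mult}. An endomorphism of $S_i(n)$ preserves each component, since the component is the annihilator of some $\mathfrak{m}_p$. Right multiplication by $\kappa\in K_{(i,0)}$ acts on the component at $(i,h)$ as the scalar $h(\kappa)\in K_{(i,h)}$, and every scalar arises in this way. So the endomorphism agrees with one such right multiplication on a nonzero element. As $S_i(n)$ is simple, they agree everywhere.
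\end{proof}

\begin{prop}\label{noetherian}
The ring $R$ is a simple noetherian domain of left and right Krull dimension one. For every nonzero left ideal $I$, the module $R/I$ has finite length, and its composition factors are among the $S_i(\varepsilon)$.
\end{prop}
\begin{proof}
Let $0\neq r\in R$. Then $R/Rr\simeq Rr^{-1}/R$. By Corollary \ref{flat}(3), this module embeds in a finite direct sum of modules $(Rr^{-1}+P_p)/P_p$. For large $a$, we have
\[
\bigcap_{x\in p}L_x(2)\ \subseteq\ P_p\ \subseteq\ Rr^{-1}+P_p\ \subseteq\ \bigcap_{x\in p}L_x(-a).
\]
So $(Rr^{-1}+P_p)/P_p$ is a subquotient of $\bigoplus_{x\in p}L_x(-a)/L_x(2)$. This proves the second assertion, and shows that $R$ is left noetherian of left Krull dimension at most one.

The ring $R$ is a domain because $R\subseteq D$. It has non-isomorphic simple modules, so it is not a division ring. Hence it is not left artinian, and every simple module is one of the $S_i(\varepsilon)$. The statements on the right follow from Lemma \ref{opposite}.

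Finally, let $I$ be a two-sided ideal containing some $r\neq0$. By Corollary \ref{flat}(1), there is a nonzero $s\in A$ with $r^{-1}s\in R$. Then $s\in I$. By Lemma \ref{simples}(3), $I$ annihilates no simple module. Thus $I=R$.
\end{proof}

\section{Regularity and existence of bounded $t$-structures}\label{s5}

We continue to write $R=R(\ell,J)$. Since $R$ is noetherian, the flat and projective dimensions of a finitely generated module agree. Since $R$ is a left Ore domain and $D$ is torsion-free and divisible, $D$ is an injective left $R$-module.

The calculation rests on the uniserial modules $W_i:=L_i(1)/L_i(3)$. They fit into exact sequences
\begin{equation}\label{W}
0\longrightarrow S_i(-1)\longrightarrow W_i\longrightarrow S_i(1)\longrightarrow0.
\end{equation}
For $i\in J$, the left-hand term is $S_{i+1}(1)$. So these sequences can be spliced along any interval contained in $J$.

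\begin{lem}\label{pd}
$(1)$ For all $i$, we have $\pd W_i\leq1$ and $\pd S_i(0)\leq2$.

$(2)$ If $i\notin J$, then $\pd S_i(-1)\leq1$.

$(3)$ If $[i,\infty)\not\subseteq J$, then $S_i(-1)$ and $S_i(1)$ have finite projective dimension.
\end{lem}
\begin{proof}
If some point of $X_i$ of weight $\varepsilon$ forms a single place, then $L_i(\varepsilon)$ is flat by Corollary \ref{flat}(2). So $L_i(0)\simeq L_i(3)$ is always flat, $L_i(-1)$ is flat for $i\notin J$, and $L_i(1)$ is flat for $i-1\notin J$. This gives (2). It also gives $\pd W_i\leq1$ when $i-1\notin J$.

Suppose that $i-1\in J$, and choose a double place $p=\{x,x^+\}$ with $x^+\in X_i$. By Lemma \ref{approx}(3), \eqref{kernel} and \eqref{indep}, there are exact sequences
\begin{gather*}
0\longrightarrow L_x(0)\cap L_{x^+}(3)\longrightarrow P_p\longrightarrow L_{x^+}(1)/L_{x^+}(3)\longrightarrow0,\\
0\longrightarrow L_x(0)\cap L_{x^+}(3)\longrightarrow L_x(0)\oplus L_{x^+}(3)\longrightarrow D\longrightarrow0.
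\end{gather*}
The last two terms of the second sequence are flat, and hence so is the first. As $P_p$ is flat, the first sequence gives $\pd W_i\leq1$.

For every $i$, the module $L_i(1)$ is an extension of $W_i$ by the flat module $L_i(3)$. So it has flat dimension at most one, and $S_i(0)=L_i(0)/L_i(1)$ has flat dimension at most two. This proves (1).

For (3), let $j\geq i$ be minimal with $j\notin J$. By (1) and \eqref{W}, the module $S_r(1)$ has finite projective dimension whenever $S_r(-1)$ does. Start from (2) at $r=j$, and use $S_{r-1}(-1)\simeq S_r(1)$ for $i<r\leq j$.
\end{proof}

\begin{lem}\label{quotient}
The module $D/R$ is a direct sum of modules of the following forms, where $q\in\Z$:
\[
E_q(0);\qquad E_q(1);\qquad E_q(-1)\text{ with }q\notin J;\qquad\text{an extension of }E_{q+1}(1)\text{ by }E_q(0).
\]
\end{lem}
\begin{proof}
We use Corollary \ref{flat}(3). The single places contribute modules of the first three forms. Let $p=\{x,x^+\}$ be a double place with $x\in X_q$. The quotient of $D/P_p$ by $L_{x^+}(1)/P_p$ is isomorphic to $E_{q+1}(1)$. By Lemma \ref{approx}(3), we have $L_{x^+}(1)=P_p+L_{x^+}(2)$. So \eqref{kernel} and \eqref{indep} give
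\[
L_{x^+}(1)/P_p\simeq L_{x^+}(2)/\big(L_x(0)\cap L_{x^+}(2)\big)\simeq D/L_x(0)\simeq E_q(0).\qedhere
\]
\end{proof}

\begin{lem}\label{ext}
Suppose that $[i,\infty)\subseteq J$. Let $q\in\Z$, $\varepsilon\in\{-1,0,1\}$ and $m\geq0$. Then $\Ext^m_R(S_i(1),E_q(\varepsilon))\neq0$ if and only if one of the following holds:

$(1)$ $(q,\varepsilon)=(i+m,-1)$;

$(2)$ $m=0$, $i-1\in J$ and $(q,\varepsilon)=(i-1,0)$.
\end{lem}
\begin{proof}
The socles of $E_q(-1)$, $E_q(0)$ and $E_q(1)$ are $S_q(1)$, $S_q(-1)$ and $S_q(0)$, respectively. So the case $m=0$ follows from Lemma \ref{simples}(1).

Let $m\geq1$, and put $E:=E_q(\varepsilon)$ and $r:=i+m-1$. The module $E$ is a quotient of the injective module $D$, and $\pd W_j\leq1$. Hence $\Ext_R^n(W_j,E)=0$ for all $j$ and all $n\geq1$. Dimension shifting along the sequences \eqref{W} gives
\[
\Ext_R^m(S_i(1),E)\simeq\Ext^1_R(S_r(1),E)\simeq\Coker\big(\Hom_R(W_r,E)\to\Hom_R(S_r(-1),E)\big).
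\]
This group vanishes unless $S_r(-1)$ is isomorphic to the socle of $E$. Since $r\in J$, there are two cases to consider.

Suppose that $E=E_r(0)$. Identify the inclusion $S_r(-1)\subseteq W_r$ with the inclusion
\[
L_r(-1)/L_r(0)\subseteq L_r(-2)/L_r(0)
\]
of submodules of $E$. A map $S_r(-1)\to E$ is an endomorphism of the socle. By Lemma \ref{simples}(2), it is a right multiplication, and it extends to $L_r(-2)/L_r(0)$. So the cokernel is zero.

Suppose that $E=E_{r+1}(-1)$. There is an embedding $S_r(-1)\to E$. An extension of it to the uniserial module $W_r$ would be injective. Its image would be the unique submodule of $E$ of length two, whose top is $S_{r+1}(0)$. But the top of $W_r$ is $S_r(1)\not\simeq S_{r+1}(0)$. So the cokernel is nonzero.
\end{proof}

\begin{prop}\label{ray}
Suppose that $[i,\infty)\subseteq J$, and put $S:=S_i(1)$.

$(1)$ We have $\pd S=\infty$.

$(2)$ We have $\Ext^m_R(S,R)=0$ for $m\neq1$.

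$(3)$ If $i-1\notin J$, then also $\Ext^1_R(S,R)=0$, and $\Ext_R^m(S,S)=0$ for $m\geq1$.
\end{prop}
\begin{proof}
By Lemma \ref{ext}, we have $\Ext_R^m(S,E_{i+m}(-1))\neq0$ for all $m$. This proves (1).

The module $D$ is injective and $\Hom_R(S,D)=0$. Hence $\Hom_R(S,R)=0$, and
\[
\Ext_R^{m+1}(S,R)\simeq\Ext_R^m(S,D/R)\qquad\text{for }m\geq0.
\]
The functors $\Ext_R^m(S,-)$ commute with direct sums because $R$ is noetherian. Since $i+m\in J$, the module $E_{i+m}(-1)$ is not among the modules listed in Lemma \ref{quotient}. So Lemma \ref{ext} shows that $\Ext_R^m(S,D/R)=0$ for $m\geq1$. If $i-1\notin J$, it shows the same for $m=0$. This proves (2) and the first assertion of (3).

For the last assertion, consider the exact sequence $0\to S\to E_i(2)\to E_i(1)\to0$, in which $E_i(2)\simeq E_i(-1)$. By Lemma \ref{ext}, the group $\Ext^m_R(S,E_i(1))$ vanishes for $m\geq0$, and $\Ext_R^m(S,E_i(-1))$ vanishes for $m\geq1$.
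\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Fix a colouring $\ell$, and put $R=R_J:=R(\ell,J)$. By Proposition \ref{noetherian}, this is a simple noetherian domain of Krull dimension one. By the same proposition, every finitely generated module has a finite filtration whose factors are isomorphic to $R$ or to modules $S_i(\varepsilon)$.

(1) If $J$ contains no interval $[n,\infty)$, then all $S_i(\varepsilon)$ have finite projective dimension by Lemma \ref{pd}. So $R$ is left regular. If $J$ contains such an interval, then $R$ is not left regular by Proposition \ref{ray}(1). These arguments apply to every colouring. So the statement on the right follows from Lemma \ref{opposite}.

(3) By (1) and the assumption $J\neq\Z$, there is $n$ with $[n,\infty)\subseteq J$ and $n-1\notin J$. Put $S:=S_n(1)$. By Lemma \ref{simples}(2), $F=\End_R(S)$ is a field. By Proposition \ref{ray}, we have $\Ext_R^m(S,R)=0$ for $m\geq0$ and $\Ext_R^m(S,S)=0$ for $m\geq1$. In particular, $\mathcal{S}:=\add S$ is a Serre subcategory of $R\md$. Each object of $\Db_{\mathcal{S}}(R\md)$ is a finite direct sum of shifts of $S$, and $\Db_{\mathcal{S}}(R\md)\simeq\Db(F\md)$.

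Let $\mathcal{T}$ be the triangulated subcategory of $\Db(R\md)$ generated by $S$ and $\per(R)$. By Lemma \ref{pd}, it contains all $W_i$, all $S_i(0)$, and the $S_i(\pm1)$ with $i<n$. If $i\geq n$ and $S_i(1)\in\mathcal{T}$, then $S_{i+1}(1)\simeq S_i(-1)\in\mathcal{T}$ by \eqref{W}. By induction, $\mathcal{T}$ contains all simple modules, and hence $\mathcal{T}=\Db(R\md)$. Proposition \ref{descent} now gives both equivalences, together with a bounded $t$-structure on $\per(R)$ whose heart is noetherian.

(2) Suppose that $J\neq\Z$. If $R$ is left regular, then $\per(R)=\Db(R\md)$ has its standard $t$-structure. Otherwise (3) applies.

Suppose that $J=\Z$. Every simple module is isomorphic to some $S_i(0)$ or $S_i(1)$. By Lemma \ref{pd}(1) and Proposition \ref{ray}(2), we have $\Ext^3_R(M,R)=0$ for every simple module $M$. Hence the same holds for every finitely generated module $M$. So $R$ has left self-injective dimension at most two. By Lemma \ref{opposite}, the same is true on the right. A second syzygy of $S_0(1)$ is therefore totally reflexive, and it is not projective by Proposition \ref{ray}(1). By Theorem \ref{obstruction}(2), the category $\per(R)$ has no bounded $t$-structure.\hfill$\square$

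\begin{rem}
Let $J=\Z_{\geq0}$. Then $R_J$ is right regular, so a bounded $t$-structure on $\per(R_J)$ can also be obtained by dualizing the standard one on $\per(R_J\op)$. By Lemma \ref{pd} and Proposition \ref{ray}(2), the ring $R_J$ has left self-injective dimension at most two, and hence $\findim(R_J)\leq2$. Thus the hypothesis $\findim(R\op)<\infty$ of Theorem \ref{known} cannot be replaced by $\findim(R)<\infty$, even for noetherian domains. For $J=\Z\setminus\{0\}$, neither $\per(R_J)$ nor $\per(R_J\op)$ is closed under standard truncation. In that case the $t$-structure has to be produced in another way, and Proposition \ref{descent} does so.
\end{rem}

\end{document}
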